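\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EVAL}{\operatorname{EVAL}}
\newcommand{\simp}{\operatorname{simp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}

\begin{document}

\title{\textbf{A Short Proof of the Bounded Degree Dichotomy\\ for Complex-Valued Graph Homomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a symmetric matrix of algebraic complex numbers. Cai and Govorov proved that the graph homomorphism partition function $Z_A(\cdot)$ is either computable in polynomial time on all graphs or \#P-hard on simple graphs of bounded degree. They also showed that one can decide in polynomial time which case holds, and can construct the algorithm or the reduction from $A$. Their argument retraces the hundred-page proof of the dichotomy of Cai, Chen and Lu. We give a short proof of all these statements. It assumes no earlier dichotomy theorem, so it also reproves the dichotomy of Cai, Chen and Lu. The only hardness result we cite is that counting minimum $(s,t)$-cuts is \#P-hard.
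\end{abstract}

\section{Introduction}\label{sec:intro}

A homomorphism from one graph to another is a map on vertices that sends edges to edges~\cite{Lov67}. Give the target graph edge weights, recorded in a symmetric matrix $A\in\C^{m\times m}$. The weighted count of homomorphisms from $G=(V,E)$ is then the \emph{partition function}
\[
Z_A(G)=\sum_{\xi:V\to[m]}\ \prod_{uv\in E}A_{\xi(u),\xi(v)}.
\]
Special cases count colorings and independent sets, and evaluate the Ising and Potts models.

For each fixed $A$, computing $Z_A(\cdot)$ is either in polynomial time or \#P-hard. This was shown by Dyer and Greenhill~\cite{DG00} for $0$-$1$ matrices, by Bulatov and Grohe~\cite{BG05} for nonnegative matrices, by Goldberg, Grohe, Jerrum and Thurley~\cite{GGJT10} for real matrices, and by Cai, Chen and Lu~\cite{CCL13} for complex matrices. Hardness on graphs of bounded degree was obtained in~\cite{DG00} for the $0$-$1$ case, and by Govorov, Cai and Dyer~\cite{GCD20} for the nonnegative case. Cai and Govorov~\cite{CG20} settled the general case with the following two theorems, of which we give a new proof.

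\begin{theorem}\label{thm:main}
For every symmetric matrix $A$ with algebraic complex entries, one of the following holds: $Z_A(\cdot)$ is computable in polynomial time on all graphs, or there is a $\Delta>0$ such that $Z_A(\cdot)$ is \#P-hard on graphs of maximum degree at most $\Delta$.
\end{theorem}

\begin{theorem}\label{thm:effective}
The two cases of Theorem~\ref{thm:main} are separated by an explicit criterion that can be tested in time polynomial in the size of $A$. When it holds, an explicit polynomial-time algorithm computes $Z_A(G)$ for all $G$, with loops and multiple edges allowed. When it fails, one can construct from $A$ a bound $\Delta$ and a polynomial-time reduction from \#SAT to $Z_A(\cdot)$ on simple graphs of maximum degree at most $\Delta$.
\end{theorem}

As in~\cite{CG20}, the time needed to construct the reduction is not claimed to be polynomial in the size of $A$. Our criterion is Definition~\ref{def:T}. It is formulated differently from the one in~\cite{CCL13,CG20}, which we never use. The two necessarily select the same matrices unless all of \#P is computable in polynomial time.

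The proof in~\cite{CCL13} brings $A$ to a normal form in many stages. These include purification, cyclotomic reduction, and a tensor decomposition into an outer and an inner problem, with separate treatments of bipartite and nonbipartite matrices. The proof in~\cite{CG20} goes through the stages again and checks that every hardness conclusion comes from a gadget that can be carried back to $A$. It then invokes~\cite{BG05} for hardness and~\cite{CG20a} for simple graphs, and revisits the cited proofs to make them constructive. We know of no shorter route in the literature.

Our proof never changes $A$ during the structural analysis. It rests on three observations.

First, we may use \emph{virtual} gadgets, whose edges carry matrices such as $\overline A$, $|A|$ or $A/|A|$, formed entrywise. One lemma shows that a homogeneous polynomial that is nonzero at the signature of a virtual gadget is nonzero at the signature of an actual simple gadget. This replaces both purification and the separate treatment of simple graphs.

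Second, the problem is hard as soon as a virtual signature has two rows that are neither parallel nor orthogonal. The reduction starts from minimum cuts and needs no pinning, so it is constructive as it stands.

Third, if no such rows exist, then gadgets with at most five vertices already force the tractable structure. This is the main saving. The key gadget has as its rows the translates and modulations of the Fourier transform of a vertex weight. A short Fourier argument shows that a function whose translates and modulations are all parallel or orthogonal to it is quadratic on a coset. The argument applies to the whole vertex weight at once, so the magnitudes in it never have to be separated from the phases.

Several ingredients are due to others. The cycle construction of Lemma~\ref{lem:degree}, with its interpolation to length zero, is from~\cite{GCD20,CG20}. From~\cite{CG20} we also take the use of roots of unity in a fixed field to express hardness by a polynomial inequality, the idea of transferring that inequality to an actual gadget, and the use of tensor powers to reach simple gadgets. Lemma~\ref{lem:connector} constructs a connector in the sense of Lov\'asz and Szegedy~\cite{LS09}; see~\cite{CG20a} for complex weights. Lemma~\ref{lem:count} is the usual interpolation of~\cite{DG00,BG05,CCL13}. Groups, cosets and quadratic functions already describe the tractable cases in~\cite{GGJT10,CCL13}. Our condition on rows is a weak form of the Block Orthogonality of Cai and Chen~\cite{CC17}, which Liu and Meng~\cite{LM26} recently showed to govern counting CSP on its own. The functions in Lemma~\ref{lem:shifts} are the stabilizer states of quantum information theory, whose form is well known~\cite{BV14,Nic24}. Goldberg and Jerrum~\cite{GJ14} reduce from minimum cuts by adding an edge $st$, as we do. Lemma~\ref{lem:gauss} is the classical splitting of a Gauss sum; compare~\cite[Theorem~12.1]{CCL13}. We prove all of these in the form we need.

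\subsection*{Organization}

Sections~\ref{sec:prelim} and~\ref{sec:algebra} contain definitions and algebraic tools. Section~\ref{sec:outline} states the criterion and reduces Theorem~\ref{thm:main} to three theorems, which are proved in Sections~\ref{sec:bad}--\ref{sec:tract}. Sections~\ref{sec:decide} and~\ref{sec:construct} complete the proof of Theorem~\ref{thm:effective}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and model of computation}

We write $[m]=\{1,\dots,m\}$, $M^*$ for the conjugate transpose, $M_I$ for the principal submatrix on an index set $I$, and $\odot$ for the entrywise product. Two vectors are \emph{parallel} if they are linearly dependent. Orthogonality refers to the standard Hermitian inner product.

The entries of $A$ lie in a number field $K=\Q(\alpha)\subset\C$. As in~\cite{CCL13,CG20}, $\alpha$ is given by its minimal polynomial and a rational approximation, and the entries by their rational coordinates. Arithmetic in $K$ takes polynomial time~\cite{Len92}. We write $\le$ for polynomial-time Turing reducibility.

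\subsection{Definitions of $\EVAL(A)$ and of gadgets}

Graphs may have multiple edges and loops, and a loop adds two to the degree. $\EVAL(A)$ is the problem of computing $Z_A(G)$ from $G$. Its restriction to loopless graphs of maximum degree at most $\Delta$ is $\EVAL^{(\Delta)}(A)$, and the further restriction to simple graphs is $\EVAL_{\simp}^{(\Delta)}(A)$. An isolated vertex only multiplies $Z_A$ by $m$, so we may assume that inputs have none. Deleting a zero row of $A$ and its column then leaves $Z_A$ unchanged.

A \emph{$k$-gadget} $\Gamma$ is a loopless graph with a list of $k$ distinct vertices, its \emph{terminals}. Its \emph{signature} $M_{\Gamma,A}:[m]^k\to\C$ is defined by the same sum as $Z_A(\Gamma)$, with the values of the terminals fixed. We often arrange a signature as a matrix, with the first terminals indexing the rows and the others the columns. A $2$-gadget is an \emph{edge gadget}. A gadget is \emph{simple} if it has no multiple edges and no edge between terminals. Gluing simple gadgets along terminals, or making a terminal an ordinary vertex, again gives a simple gadget.

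A map $\varphi:\C\to\C$ is \emph{multiplicative} if $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi(zz')=\varphi(z)\varphi(z')$. Examples are $z$, $\overline z$, $|z|$, the phase $u(z)=z/|z|$ with $u(0)=0$, and products of these. We write $\varphi(A)$ for the result of applying $\varphi$ entrywise. A \emph{virtual gadget} is a gadget in which each edge $e$ is given its own multiplicative map $\varphi_e$. Its signature is computed with $\varphi_e(A)$ in place of $A$ on $e$.

\subsection{Basic \#P-hardness}

An \emph{$(s,t)$-cut} of a graph is a set of edges whose removal separates $s$ from $t$.

\begin{theorem}[Provan and Ball~\cite{PB83}]\label{thm:PB}
Given an undirected graph and two distinct vertices $s,t$, it is \#P-hard to count the $(s,t)$-cuts of minimum cardinality.
\end{theorem}

Only the component of $s$ matters, so the graph may be assumed connected.

\section{Algebraic preliminaries}\label{sec:algebra}

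\subsection{Number fields and interpolation}

We use two classical facts about a number field $K$. First, $K$ contains finitely many roots of unity. Second, if $\rho\in K\setminus\{0\}$ is not a root of unity, then $\|\rho\|\ne1$ for some \emph{absolute value} $\|\cdot\|$. By this we mean a map $z\mapsto|\sigma(z)|$ for an embedding $\sigma:K\to\C$, or a map $z\mapsto2^{-\operatorname{ord}_{\mathfrak p}(z)}$ for a nonzero prime ideal $\mathfrak p$. The second fact is Kronecker's theorem that an algebraic integer with all its conjugates on the unit circle is a root of unity. Absolute values preserve products, vanish only at $0$, and take nonnegative algebraic values.

\begin{lemma}\label{lem:count}
Fix a symmetric algebraic $m\times m$ matrix $C$. Let the edges of an input graph be partitioned into $E_1$ and $E_2$. With an oracle for $\EVAL(C)$ one can compute in polynomial time, for all nonzero $\theta_1,\theta_2$, the number $n(\theta_1,\theta_2)$ of assignments $\xi$ with
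$\prod_{uv\in E_i}C_{\xi(u),\xi(v)}=\theta_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
The nonzero products lie in a set $\Theta$ of size at most $(|E_1|+|E_2|+1)^{m^2}$, which we can list. Replace each edge of $E_1$ by $i$ parallel copies and each edge of $E_2$ by $j$ copies. The oracle returns $\sum n(\theta_1,\theta_2)\theta_1^i\theta_2^j$. For $1\le i,j\le|\Theta|$ this is a linear system whose matrix is the tensor square of a nonsingular Vandermonde matrix.
\end{proof}

\subsection{From virtual gadgets to simple gadgets}

In this subsection $A\in\C^{m\times m}$ is any symmetric matrix.

\begin{lemma}\label{lem:connector}
For every function $\varphi:\C\to\C$, the matrix $\varphi(A)$ is a linear combination of signatures of simple edge gadgets.
\end{lemma}

\begin{proof}
Let $\calA_k$ be the span of the signatures of simple $k$-gadgets. It contains the constants and, by gluing, is closed under entrywise products. By Lagrange interpolation it is therefore closed under applying any function entrywise, and in particular under conjugation. So it suffices to show that $A\in\calA_2$.

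For $0\le k<m$, a star with its leaves as terminals gives the $m\times m^k$ matrix
\[
T_k(x;z_1,\dots,z_k)=\sum_yA_{xy}A_{yz_1}\cdots A_{yz_k}.
\]
Both $T_k$ and $\overline{T_k}$ lie in $\calA_{k+1}$, so $S=\sum_kT_kT_k^*$ lies in $\calA_2$. The column space of $S$ is spanned by the columns of all the $T_k$. Hence it contains $Av$ whenever $v_y$ is a polynomial of degree less than $m$ in the entries of row $y$ of $A$. There are at most $m$ distinct rows, so we may take for $v$ the indicator vector of a class of equal rows. By symmetry, $Av$ is then a positive multiple of the corresponding column of $A$. Thus the column space of $S$ contains that of $A$.

Since $S$ is Hermitian, the orthogonal projection $\Pi$ onto its column space is a polynomial in $S$ without constant term. Series composition shows that $\calA_2$ is closed under matrix products, so $\Pi\in\calA_2$. Finally, attach a pendant edge to the second terminal of a simple edge gadget and move that terminal to the new vertex. The gadget stays simple, and its signature is multiplied on the right by $A$. Therefore $A=\Pi A\in\calA_2$.
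\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $F$ be the signature of a virtual $k$-gadget, and let $p$ be a homogeneous polynomial of positive degree with $p(F)\ne0$. Then $p(M_{\Gamma,A})\ne0$ for some simple $k$-gadget $\Gamma$.
\end{lemma}

\begin{proof}
Suppose first that the gadget is a single edge, so $F=\varphi(A)$. If $p$ has degree $n$, then $p(Y)=\ell(Y^{\otimes n})$ for a linear form $\ell$. Lemma~\ref{lem:connector}, applied to $A^{\otimes n}$, gives a finite sum over simple edge gadgets
\[
\varphi(A)^{\otimes n}=\varphi(A^{\otimes n})=\sum_\Gamma c_\Gamma M_{\Gamma,A^{\otimes n}}=\sum_\Gamma c_\Gamma\,(M_{\Gamma,A})^{\otimes n}.
\]
Applying $\ell$ shows that some $p(M_{\Gamma,A})$ is nonzero.

In general, orient the edges of the virtual gadget. Its signature is linear in the matrix placed on any one edge, so $p$ of the signature is a homogeneous polynomial in that matrix. By the first case we can replace the edges one at a time by simple edge gadgets while keeping $p$ nonzero. The result is a simple gadget.
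\end{proof}

\subsection{Quadratic functions}

Let $H$ be a finite abelian group and $f:H\to\C$. A \emph{shift} of $f$ is a function $h\mapsto\chi(h)f(h+a)$, where $a\in H$ and $\chi$ is a character of $H$.

\begin{definition}\label{def:quadratic}
The function $f$ is \emph{quadratic} if for each $a\in H$, either $f$ and $f(\cdot+a)$ have disjoint supports, or $f(\cdot+a)=c\chi f$ for some $c\ne0$ and some character $\chi$.
\end{definition}

The zero function is quadratic. If $f\ne0$ is quadratic, then its support is invariant under every difference of two of its elements, and so it is a coset of a subgroup.

\begin{lemma}\label{lem:shifts}
A function $f$ is quadratic if and only if every shift of $f$ is parallel or orthogonal to $f$.
\end{lemma}

\begin{proof}
Assume $f\ne0$. Suppose the condition on shifts holds and the supports of $f$ and $f(\cdot+a)$ meet. Then $f(\cdot+a)\overline f$ is not zero, so it has a nonzero Fourier coefficient. This says that some shift $\chi f(\cdot+a)$ is not orthogonal to $f$. It is therefore parallel to $f$, as required.

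Conversely, let $f$ be quadratic. Comparing norms gives $|c|=1$ in Definition~\ref{def:quadratic}, so $|f|$ is constant on its support, which is a coset. A shift of $f$ either has support disjoint from this coset or equals $c\chi f$ for some $c$ and $\chi$. A character is either constant on a coset or sums to zero over it, so $\chi f$ is parallel or orthogonal to $f$.
\end{proof}

\section{A high-level description of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

We first describe the tractable matrices. Call $A$ \emph{rectangular} if the supports of any two rows are equal or disjoint. In that case, group the indices of the nonzero rows by support and call the classes \emph{parts}. Let $X$ be a part and $X'$ the support of its rows. By symmetry, $X'$ consists exactly of the rows with support $X$. So $X'$ is a part and $X''=X$. We allow $X'=X$, and thereby treat bipartite and nonbipartite components together.

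Let $o_X$ be the least index in $X$, and put $a_X=A_{o_X,o_{X'}}$. For $x\in X$ and $y\in X'$ define the nonzero numbers $\mu_x$ and $\zeta_{xy}$ by
\begin{equation}\label{eq:normal}
\mu_x=A_{x,o_{X'}}/a_X,\qquad A_{xy}=a_X\,\mu_x\,\mu_y\,\zeta_{xy}.
\end{equation}
Then $\mu_{o_X}=1$, $\zeta_{xy}=\zeta_{yx}$ and $\zeta_{o_X,y}=\zeta_{x,o_{X'}}=1$. Let
\[
g_x=(\zeta_{xy})_{y\in X'},\qquad H_X=\{g_x:x\in X\}.
\]
The number $\zeta_{xy}$ depends only on $g_x$ and $g_y$, and we write it as $\beta(g_x,g_y)$.

Suppose that every $H_X$ is closed under entrywise products. Being finite, $H_X$ is then an abelian group. We write it additively; its zero is $g_{o_X}$. The pairing $\beta$ is a character in each argument. Distinct elements of $H_{X'}$ give distinct characters of $H_X$, and vice versa. Hence $|H_X|=|H_{X'}|$, and the characters of $H_X$ are exactly the maps $\beta(\cdot,h)$ with $h\in H_{X'}$. A vertex of degree $d$ will carry the weight
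\[
f_{X,d}(g)=\sum_{x\in X:\ g_x=g}\mu_x^d\qquad(g\in H_X).
\]

\begin{definition}\label{def:T}
The matrix $A$ satisfies the \emph{tractability criterion} $(\calT)$ if
\begin{enumerate}
\item[$(\calT_1)$] $A$ is rectangular;
\item[$(\calT_2)$] for every part $X$, the set $H_X$ is closed under entrywise products; and
\item[$(\calT_3)$] for every part $X$ and every $d\ge1$, the function $f_{X,d}$ is quadratic.
\end{enumerate}
\end{definition}

For example, let $A=\left(\begin{smallmatrix}1&\omega\\\omega&-\omega^2\end{smallmatrix}\right)$ with $\omega\ne0$. There is one part, $H_X\cong\Z_2$, and $f_{X,d}=(1,\omega^d)$. So $(\calT)$ holds exactly when $\omega^4=1$.

The link between $(\calT)$ and hardness is the following condition.
\begin{enumerate}
\item[$(\calO)$] For every $k\ge1$ and every virtual $(k+1)$-gadget, any two rows of its signature, viewed as an $m^k\times m$ matrix, are parallel or orthogonal.
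\end{enumerate}

\begin{theorem}\label{thm:hard}
If $A$ violates $(\calO)$, then $\EVAL_{\simp}^{(\Delta)}(A)$ is \#P-hard for some $\Delta$.
\end{theorem}

\begin{theorem}\label{thm:structure}
If $A$ satisfies $(\calO)$, then it satisfies $(\calT)$.
\end{theorem}

\begin{theorem}\label{thm:tract}
If $A$ satisfies $(\calT)$, then $\EVAL(A)$ is solvable in polynomial time.
\end{theorem}

Together these show that $\EVAL(A)$ is tractable when $(\calT)$ holds, and is \#P-hard on simple graphs of bounded degree when $(\calT)$ fails. In particular they imply Theorem~\ref{thm:main}.

\section{A bad pair implies bounded degree hardness}\label{sec:bad}

Indices $a,b$ form a \emph{bad pair} of a symmetric matrix $M$ if $M_{aa},M_{ab},M_{bb}$ are nonzero and the ratio $M_{aa}M_{bb}/M_{ab}^2$ is not a root of unity. This is a special case of the failure of multiplicative-block-rank-$1$ in~\cite{CG20}.

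\begin{theorem}\label{thm:bad}
If a symmetric algebraic matrix $M$ has a bad pair, then $\EVAL^{(\Delta)}(M)$ is \#P-hard for some $\Delta$.
\end{theorem}

\subsection{Removing the degree bound}

\begin{lemma}\label{lem:degree}
Let $M$ be a symmetric algebraic matrix of rank at least $2$ with no zero rows. Let $I$ contain one index from each class of parallel rows. There are integers $c,\Delta\ge1$ and nonzero algebraic numbers $w_i$ such that
\[
\EVAL(C)\le\EVAL^{(\Delta)}(M),\qquad\text{where } C=(w_iw_jM_{ij}^c)_{i,j\in I}.
\]
If any two parallel rows of $M$ are equal, then all $w_i=1$.
\end{lemma}

\begin{proof}
Let $R_i$ be the class of $i\in I$. For $x\in R_i$, let row $x$ be $\nu_x$ times row $i$, and put $D_d=\diag(\sum_{x\in R_i}\nu_x^d)_{i\in I}$.

\smallskip\noindent\emph{The gadget.} Consider the homogeneous polynomial
\[
p(S)=\det(S_I)\prod_{i\in I}\Big(\sum_{x\in R_i}S_{xx}\Big)\Big(\sum_{x\in R_i}S_{xx}^2\Big).
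\]
The matrix $(M\overline M)^{\odot k}$ is the signature of a virtual edge gadget for $M$, namely $k$ parallel paths of length two. Now $M\overline M=MM^*$ is the Gram matrix of the rows of $M$, so its diagonal is positive. When its submatrix on $I$ is scaled to have unit diagonal, all other entries have modulus less than $1$, by Cauchy--Schwarz. The entrywise powers of the scaled matrix tend to the identity. Hence $p((M\overline M)^{\odot k})\ne0$ for large $k$.

By Lemma~\ref{lem:transfer}, some simple edge gadget $\Gamma$ has a signature $S=M_{\Gamma,M}$ with $p(S)\ne0$. Let its terminals have degrees $c_1,c_2$, and put $c=c_1+c_2$ and $B=S_I$. Then
\[
S_{xy}=\nu_x^{c_1}\nu_y^{c_2}B_{ij}\qquad(x\in R_i,\ y\in R_j).
\]
Thus $p(S)\ne0$ implies that $B$, $D_c$ and $D_{2c}$ are invertible. Also $c\ge1$, since otherwise $S$ would be constant and $B$ singular. Define $w_i=(D_{2c})_{ii}/(D_c)_{ii}$. If all $\nu_x=1$, then all $w_i=1$.

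\smallskip\noindent\emph{The graphs $G_n$.} Let $G=(V,E)$ be an input to $\EVAL(C)$, and let $n\ge1$. Replace each vertex $v$ by $\deg(v)$ \emph{ports}, one for each edge end at $v$. Join the two ports of each edge by $c$ parallel edges. Arrange the ports of $v$ in a directed cycle, which is a directed loop if $\deg(v)=1$. Replace every arc of these cycles by a chain of $n$ copies of $\Gamma$. The resulting graph $G_n$ is loopless. Its ports have degree $2c$, and the junctions inside the chains have degree $c$. So its degrees are bounded by a constant $\Delta$ independent of $G$ and $n$.

In $Z_M(G_n)$, first sum over the interiors of the copies of $\Gamma$. Then sum over the values of each port and junction within its class. A port contributes an entry of $D_{2c}$, a junction contributes an entry of $D_c$, and a chain contributes an entry of $BD_cB\cdots D_cB=T^nD_c^{-1}$, where $T=BD_c$. Therefore $Z_M(G_n)=z(n)$, where
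\[
z(n)=\sum_{\xi:\,\text{ports}\to I}\ \prod_{\text{ports }s}(D_{2c})_{\xi(s),\xi(s)}\prod_{\text{edges }st}M_{\xi(s),\xi(t)}^c\prod_{\text{arcs }s\to t}(T^nD_c^{-1})_{\xi(s),\xi(t)},
\]
and the middle product has one factor for each edge of $G$. This formula also makes sense for $n=0$. Then every arc carries the diagonal matrix $D_c^{-1}$, so all ports of a vertex $v$ take the same value $i$, and together with their arcs they contribute $w_i^{\deg(v)}$. Hence $z(0)=Z_C(G)$.

\smallskip\noindent\emph{Interpolation.} We have $z(n)=h(T^n)$ for a homogeneous polynomial $h$ of degree $2|E|$ in the entries of an $I\times I$ matrix. The space of all such polynomials has dimension $r\le(2|E|+1)^{|I|^2}$. The substitution $h(Y)\mapsto h(TY)$ is an invertible linear operator on this space. Its characteristic polynomial $\sum_{n=0}^r\alpha_nt^n$ can be computed in polynomial time, and $\alpha_0\ne0$. By Cayley--Hamilton, $\sum_{n=0}^r\alpha_nz(n)=0$. So $z(0)$ is obtained from the oracle values $z(1),\dots,z(r)$.
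\end{proof}

\subsection{Reduction from minimum cuts}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
Delete the zero rows and columns of $M$. The rows of a bad pair $a,b$ are not parallel, so we may apply Lemma~\ref{lem:degree} with $a,b\in I$. The resulting matrix $C$ has no zero rows. Its ratio $\rho=C_{aa}C_{bb}/C_{ab}^2$ is the $c$th power of the ratio for $M$, so it is not a root of unity. It suffices to prove that $\EVAL(C)$ is \#P-hard. We pass through four matrices $Q,P,N,L$.

Choose an absolute value with $\|\rho\|\ne1$ on a number field containing the entries of $C$, and let $Q=(\|C_{xy}\|)$. Since $\|\cdot\|$ preserves products, Lemma~\ref{lem:count} gives $\EVAL(Q)\le\EVAL(C)$. Rows $a$ and $b$ of the nonnegative matrix $Q$ are neither parallel nor orthogonal.

Let $P=Q^2$ be the Gram matrix of the rows of $Q$. Subdividing every edge gives $\EVAL(P)\le\EVAL(Q)$.

Let $N_{xy}=P_{xy}^2/(P_{xx}P_{yy})$. Given $G$, let $E_1=E(G)$, and let $E_2$ consist of $\deg(v)$ new loops at each vertex $v$. In the notation of Lemma~\ref{lem:count} for $P$, an assignment contributes $\theta_1^2/\theta_2$ to $Z_N(G)$. So $\EVAL(N)\le\EVAL(P)$.

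The entry $N_{xy}\in[0,1]$ is the squared cosine of the angle between rows $x$ and $y$ of $Q$. In particular $N_{xx}=1$ and $0<N_{ab}<1$. If $N_{xy}=1$, then rows $x$ and $y$ of $N$ are equal. If rows $x$ and $y$ of $N$ are parallel, then $N_{xy}^2=N_{xx}N_{yy}=1$, so they are equal. Lemma~\ref{lem:degree}, applied to $N$, now gives a nonnegative matrix $L$ with $\EVAL(L)\le\EVAL(N)$. Its diagonal entries are $1$, and its largest off-diagonal entry $\lambda$ satisfies $0<\lambda<1$.

Finally, let $G$ be a connected graph with distinct vertices $s,t$, and compute the size $k$ of a minimum $(s,t)$-cut. Let $E_1=E(G)$, and let $E_2$ consist of one new edge $st$. Use Lemma~\ref{lem:count} for $L$ to count the assignments $\xi$ with $\theta_1=\lambda^k$ and $\theta_2=\lambda$.

Such an assignment has $\xi(s)\ne\xi(t)$, so the edges of $G$ whose ends get different values form an $(s,t)$-cut. Each of them has weight at most $\lambda$, so there are exactly $k$ of them. Removing a minimum cut from a connected graph leaves two components, with every cut edge between them, and $\xi$ is constant on each component. Conversely, every minimum cut and every ordered pair $(i,j)$ with $L_{ij}=\lambda$ give one such assignment. The count is therefore the number of minimum cuts times the positive constant $|\{(i,j):L_{ij}=\lambda\}|$. Theorem~\ref{thm:PB} completes the proof.
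\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

Let $F$ be the signature of a virtual $(k+1)$-gadget whose rows $a,b\in[m]^k$ are neither parallel nor orthogonal. Take two copies of the gadget and conjugate every $\varphi_e$ in the second. Identify the two last terminals and make the result an ordinary vertex. This gives a virtual $2k$-gadget with signature $FF^*$.

Let $R$ be the number of roots of unity in $K$, and put
\[
p(S)=S_{aa}S_{bb}S_{ab}S_{ba}\big((S_{aa}S_{bb})^R-(S_{ab}S_{ba})^R\big).
\]
For $S=FF^*$, Cauchy--Schwarz gives $S_{aa}S_{bb}>S_{ab}S_{ba}>0$, so $p(FF^*)\ne0$. By Lemma~\ref{lem:transfer}, some simple $2k$-gadget has a signature $S$ with $p(S)\ne0$. The entries of this $S$ lie in $K$. Hence $\sigma=S_{aa}S_{bb}/(S_{ab}S_{ba})$ is a nonzero element of $K$ that is not a root of unity.

Glue this gadget to a copy of itself in which the two groups of $k$ terminals are exchanged. We get a simple gadget $\Gamma$ with the symmetric signature $M=S\odot S^{\mathsf T}$. Since $M_{aa}M_{bb}/M_{ab}^2=\sigma^2$, the pair $a,b$ is bad for $M$. By Theorem~\ref{thm:bad}, $\EVAL^{(\Delta')}(M)$ is \#P-hard for some $\Delta'$.

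Given an input $G$ to that problem, replace each vertex by $k$ vertices, and each edge by a copy of $\Gamma$ attached to the corresponding $2k$ vertices. The resulting graph $G'$ is simple, and $Z_A(G')=Z_M(G)$. Its maximum degree is at most $\Delta'$ times that of $\Gamma$. \qed

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Assume $(\calO)$. We use one gadget for each of the three conditions, and write $U=u(A)$.

\subsection{Step 1: Rectangularity}

Apply $(\calO)$ to a single edge carrying $|A|$. Nonnegative orthogonal rows have disjoint supports, and nonzero parallel rows have equal supports. This proves $(\calT_1)$.

For $x\in X$, rows $x$ and $o_X$ of $|A|$ are parallel. So $|\zeta_{xy}|$ does not depend on $y\in X'$, and it equals $1$ at $y=o_{X'}$. Hence~\eqref{eq:normal} gives
\begin{equation}\label{eq:U}
U_{xy}=u(a_X)\,u(\mu_x)\,u(\mu_y)\,\zeta_{xy}\qquad(x\in X,\ y\in X').
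\end{equation}

\subsection{Step 2: The group condition}

Apply $(\calO)$ to the path with signature $F(x_1,x_2;y)=U_{x_1y}U_{x_2y}$. For $x_1,x_2\in X$, row $(x_1,x_2)$ vanishes outside $X'$. On $X'$ it is a nonzero multiple of $u(\mu_y)^2\zeta_{x_1y}\zeta_{x_2y}$. The factors $u(\mu_y)^2$ have modulus $1$ and are the same in every row, so any two of the vectors $g_{x_1}\odot g_{x_2}$ are parallel or orthogonal. All of them have entry $1$ at $o_{X'}$, so any two are in fact equal or orthogonal.

Taking $x_2=o_X$ shows that the distinct vectors in $H_X$ are orthogonal. So the $X\times X'$ matrix $(\zeta_{xy})$ has rank $|H_X|$ and, by symmetry, also rank $|H_{X'}|$. It follows that $H_X$ spans the space of all functions of $y\in X'$ that depend only on $g_y$. The vector $g_{x_1}\odot g_{x_2}$ is a nonzero element of this space. It cannot be orthogonal to every member of $H_X$, so it equals one of them. This proves $(\calT_2)$.

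For $g\ne0$ in $H_X$, orthogonality to $g_{o_X}$ says that $\sum_{y\in X'}\beta(g,g_y)=0$. Thus the function $h\mapsto|\{y\in X':g_y=h\}|$ on $H_{X'}$ is orthogonal to every nontrivial character, and so it is constant. This holds for every part, so
\begin{equation}\label{eq:fibers}
\text{all fibers of the map } X\to H_X,\ x\mapsto g_x, \text{ have the same size.}
\end{equation}

\subsection{Step 3: Quadratic structure}

Fix a part $X$ and $d\ge1$, and let $f=f_{X',d}$. For a function $\phi$ on $H_{X'}$ define
\[
\widehat\phi(g)=\sum_{h\in H_{X'}}\beta(g,h)\phi(h)\quad(g\in H_X),\qquad
(J\phi)(x)=u(\mu_x)^2\,\widehat\phi(g_x)\quad(x\in X).
\]
By Parseval's identity and~\eqref{eq:fibers}, the linear map $J$ multiplies all inner products by one positive constant.

Let $\psi(z)=z^d\,\overline{u(z)}^{\,2}$, a multiplicative map. Apply $(\calO)$ to the five-vertex gadget with signature
\[
F(x_0,x_1,y_1;x)=U_{xy_1}\sum_y\psi(A_{x_0y})\,U_{x_1y}\,U_{xy}.
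\]
Take $x_0=o_X$, $x_1\in X$ and $y_1\in X'$. This row vanishes for $x\notin X$, and only $y\in X'$ contribute to the sum. We have $\psi(A_{o_X,y})=\psi(a_X)\,\mu_y^d\,\overline{u(\mu_y)}^{\,2}$. The last factor cancels the two factors $u(\mu_y)$ that come from~\eqref{eq:U}. So for $x\in X$, up to a nonzero factor independent of $x$, the entry is
\[
u(\mu_x)^2\beta(g_x,g_{y_1})\sum_{y\in X'}\mu_y^d\,\beta(g_x+g_{x_1},g_y)
=u(\mu_x)^2\,\beta(g_x,g_{y_1})\,\widehat f(g_x+g_{x_1}).
\]
On the other hand, the shift $\phi(h)=\beta(g_{x_1},h)f(h-g_{y_1})$ of $f$ has
\[
\widehat\phi(g)=\beta(g_{x_1},g_{y_1})\,\beta(g,g_{y_1})\,\widehat f(g+g_{x_1}).
\]
Thus row $(o_X,x_1,y_1)$ is a nonzero multiple of $J\phi$. As $x_1$ and $y_1$ vary, $\phi$ runs through all shifts of $f$, including $f$ itself. By $(\calO)$, every shift of $f$ is parallel or orthogonal to $f$. By Lemma~\ref{lem:shifts}, $f$ is quadratic. Every part has the form $X'$, so $(\calT_3)$ holds. \qed

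\section{Tractability: Proof of Theorem~\ref{thm:tract}}\label{sec:tract}

A \emph{quadratic phase} on a finite abelian group is a nowhere zero function $q$ with $q(0)=1$ such that $b(x,y)=q(x+y)/(q(x)q(y))$ is a character in each argument. Quadratic phases are closed under products and under composition with homomorphisms.

\begin{lemma}\label{lem:gauss}
Fix $N\ge1$. Given a procedure that evaluates a quadratic phase $q:\Z_N^n\to K$ in polynomial time, one can compute $\sum_xq(x)$ in polynomial time.
\end{lemma}

\begin{proof}
If the group is a direct sum of subgroups $W_1,W_2$ with $b(W_1,W_2)=1$, then the sum is the product of the sums over $W_1$ and $W_2$. Splitting into Sylow subgroups, we may therefore assume that $N$ is a power of a prime $p$.

Let $e_1,\dots,e_n$ be a basis. Choose $i,j$ so that $\omega=b(e_i,e_j)$ has the largest possible order, with $i=j$ if possible. Write $b(e_s,e_t)=\omega^{c_{st}}$ with $c_{st}=c_{ts}$ and $c_{ij}=1$. The principal submatrix of $(c_{st})$ on $\{i,j\}$ is invertible modulo $N$. Indeed, it is $(1)$ if $i=j$. Otherwise $p$ divides $c_{ii}$ and $c_{jj}$, and the determinant is $c_{ii}c_{jj}-1$.

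Hence we can subtract from each other basis vector $e_s$ a combination of $e_i$ and $e_j$ so that $b(e_s,e_i)=b(e_s,e_j)=1$. The sum now factors into a sum of at most $N^2$ terms and a sum over the span of the remaining basis vectors. We compute the first directly and repeat the procedure on the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tract}]
Since $Z_A$ is multiplicative over components, let $G=(V,E)$ be connected with at least one edge. Fix a root vertex and split $Z_A(G)$ according to the part $X$ that contains its value. In an assignment of nonzero weight, the neighbors of the root take values in $X'$, their neighbors in $X$, and so on. If these requirements conflict, then $X$ contributes $0$. Otherwise they determine a part $X_v\in\{X,X'\}$ for every vertex $v$, and by~\eqref{eq:normal} the contribution of $X$ is
\begin{equation}\label{eq:sum}
a_X^{|E|}\sum_{(h_v)\in\prod_vH_{X_v}}\ \prod_{v\in V}f_{X_v,\deg(v)}(h_v)\prod_{uv\in E}\beta(h_u,h_v).
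\end{equation}

Compute each $f_v=f_{X_v,\deg(v)}$. If one of them is zero, so is~\eqref{eq:sum}. Otherwise the support of $f_v$ is a coset $s_v+L_v$. The function $t\mapsto f_v(s_v+t)/f_v(s_v)$ is a quadratic phase on $L_v$: for $a\in L_v$, its $b(\cdot,a)$ is the restriction of the character $\chi$ in Definition~\ref{def:quadratic}, and $b$ is symmetric. For each edge or loop $uv$, the function $\beta(s_u+t_u,s_v+t_v)/\beta(s_u,s_v)$ is a quadratic phase on $\prod_vL_v$, with $b(t,t')=\beta(t_u,t'_v)\beta(t'_u,t_v)$.

So~\eqref{eq:sum} is a known multiple of the sum of a quadratic phase over $\prod_vL_v$. Let $N=|H_X|=|H_{X'}|$, and choose a surjective homomorphism $\Z_N^N\to L_v$ for each $v$. Pulling the phase back along these maps multiplies the sum by $\prod_v(N^N/|L_v|)$. Lemma~\ref{lem:gauss} now applies.
\end{proof}

\section{Decidability in polynomial time}\label{sec:decide}

Conditions $(\calT_1)$ and $(\calT_2)$ can be checked directly. For given $X$ and $d$, Definition~\ref{def:quadratic} can be checked for $f_{X,d}$ by trying every $a\in H_X$ and every character $\beta(\cdot,h)$. All the arithmetic takes place in $K$. So $(\calT)$ is decidable in time polynomial in the size of $A$ by the following lemma.

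\begin{lemma}\label{lem:finite}
Assume $(\calT_1)$ and $(\calT_2)$. If $f_{X,d}$ is quadratic for $1\le d\le m^6$, then it is quadratic for all $d\ge1$.
\end{lemma}

\begin{proof}
Fix $a$ and $\chi$, and let $Wf=\chi f(\cdot+a)$. Since $W$ is unitary, $Wf$ is orthogonal or parallel to $f$ exactly when
\[
\langle Wf,f\rangle\big(|\langle Wf,f\rangle|^2-\langle f,f\rangle^2\big)=0.
\]
For $f=f_{X,d}$, each inner product is a linear combination of the numbers $(\mu_x\overline{\mu_y})^d$, with coefficients independent of $d$. So the left side has the form $\sum_ic_i\theta_i^d$ with at most $m^6$ distinct nonzero $\theta_i$. By Lemma~\ref{lem:shifts} it vanishes for $1\le d\le m^6$. These equations form a Vandermonde system, so all $c_i=0$ and it vanishes for every $d$. Now apply Lemma~\ref{lem:shifts} again.
\end{proof}

\section{Constructivity}\label{sec:construct}

If $(\calT)$ holds, the algorithm of Section~\ref{sec:tract} is given explicitly in terms of $A$. Suppose that $(\calT)$ fails. The reduction of Sections~\ref{sec:bad} and~\ref{sec:hard} is explicit once we have
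\begin{enumerate}
\item a simple gadget with an even number of terminals whose signature is symmetric and has a bad pair;
\item a simple edge gadget with $p(S)\ne0$ for each of the two applications of Lemma~\ref{lem:degree}; and
\item an absolute value with $\|\rho\|\ne1$.
\end{enumerate}
We have proved that each of these exists. Simple gadgets, embeddings and prime ideals can be enumerated, and each required property can be tested by exact computation with algebraic numbers~\cite{Len92}. So all of them are found by searches that terminate, and they determine $\Delta$. Composing with the fixed reduction from \#SAT behind Theorem~\ref{thm:PB} gives a polynomial-time reduction from \#SAT to $\EVAL_{\simp}^{(\Delta)}(A)$. This completes the proof of Theorem~\ref{thm:effective}.

\end{document}
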